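\documentclass[prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\LR}{_\mathrm{LR}}
\newcommand{\SR}{_\mathrm{SR}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Three-loop exponents of the long-range spin glass and the limits of its
correspondence with the short-range model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the critical exponents $\nu$ and $\omega$ of the one-dimensional Ising
spin glass with interactions falling off as a power $\sigma$ of the distance, to
third order in $3\sigma-2$. The calculation is analytic and applies to any
long-range cubic field theory with one coupling in fewer than six dimensions. It
shows that the proposed correspondence with the short-range spin glass in $d$
dimensions is not exact: just below $d=6$, no choice of $\sigma$ matches even two
of the magnetic, thermal and correction exponents. When the magnetic exponents are
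matched, the thermal exponents differ at second order, and the correction exponents
differ by a factor of two at first order.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Spin glasses are hard to simulate in high dimensions. A common substitute for the
short-range (SR) model in $d$ dimensions is a long-range (LR) chain whose couplings
have variance proportional to $r^{-2\sigma}$~\cite{kas}. It has been proposed that
the renormalization-group (RG) eigenvalues of the two models are related
by~\cite{larson,banos}
\begin{equation}
y\LR(\sigma)=y\SR(d)/d ,
\label{corr}
\end{equation}
where $y$ is the magnetic exponent $y_H$, the thermal exponent $1/\nu$, or the
correction exponent $-\omega$. The chain continues to be used as a proxy for
higher dimensions~\cite{appr}.

Ba\~nos, Fernandez, Martin-Mayor and Young~\cite{banos} asked whether a single
$\sigma$ satisfies Eq.~\eqref{corr} for all three exponents. Their simulations gave
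agreement within errors for $d=4$, and less precise but compatible results for
$d=3$. They noted that Eq.~\eqref{corr} holds in the mean-field regime, and reported
that it holds to first order in $6-d$. They doubted that it is exact, but did not
establish a violation. For ferromagnets the analogous relation is known to fail at
second order~\cite{apr,behan}.

The expansion of the chain about $\sigma=2/3$ goes back to Kotliar, Anderson and
Stein~\cite{kas}; see also Ref.~\onlinecite{chang}. Theumann and
Gusm\~ao~\cite{theumann} treated LR cubic field theories to two loops, and
Castellana and Parisi~\cite{castellana} reached the same order for the hierarchical
spin glass. Recently Li et al.~\cite{li} studied the LR--SR crossover of cubic
theories at one loop. Three-loop results exist for LR \emph{quartic}
theories~\cite{bgh}, but we know of none for cubic ones.

Here we carry out the three-loop calculation. It is convenient to label each model
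by its magnetic exponent, through
\begin{equation}
x=\frac{3y_H}{\text{dimension}}-2 .
\label{xdef}
\end{equation}
For the chain $x=3\sigma-2$, and Eq.~\eqref{corr} holds for $y_H$ precisely when
the two models have the same $x$. We find
\begin{align}
1/\nu\LR&=\tfrac13-\tfrac43x+46.673\,x^2+375.83\,x^3+O(x^4),\label{nuLR}\\
\omega\LR&=2x+17.189\,x^2+2301.0\,x^3+O(x^4),\label{omLR}
\end{align}
with all coefficients given in closed form below. The known SR series, rewritten in
the same variable, are
\begin{align}
1/(d\nu\SR)&=\tfrac13-\tfrac43x+33\,x^2
+\left(720\zeta_3-\tfrac{927}{2}\right)x^3+O(x^4),\label{nuSR}\\
\omega\SR/d&=x+\tfrac{101}{3}\,x^2
+\left(1584\zeta_3-\tfrac{64}{3}\right)x^3+O(x^4),\label{omSR}
\end{align}
where $\zeta_3=\zeta(3)$. Hence Eq.~\eqref{corr} fails. In particular, the
first-order agreement reported in Ref.~\onlinecite{banos} holds for $\nu$ but not
for $\omega$.

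The third-order terms in Eqs.~\eqref{nuLR} and \eqref{omLR} and the comparison of
the two models are the new results. The lower orders are rederived along the way.
Everything is obtained within the perturbative RG for the replica field theory, on
the same footing as the usual $6-d$ expansion.

Section~\ref{sec:model} defines the field theory and finds its replica factors, and
Sec.~\ref{sec:rg} sets up the renormalization. The graphs are evaluated in
Sec.~\ref{sec:details}. Section~\ref{sec:results} gives the exponents, a check
against the SR series, and the comparison. We conclude in Sec.~\ref{sec:concl}.

\section{Model and Replica Factors}
\label{sec:model}

We consider $\mathcal H=-\sum J_{ij}S_iS_j$ with $S_i=\pm1$ and independent
symmetric couplings of variance proportional to $r_{ij}^{-2\sigma}$. We keep the
dimension $D$ of the LR model general, with $0<D<6$, and put $D=1$ at the end. The
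critical behavior is described by the action~\cite{hlc,kas}
\begin{equation}
\mathcal S=\int d^Dy\left[\tfrac12\phi_i\left((-\nabla^2)^{s/2}+r_0\right)\phi_i
+\frac{g_0}{3!}\,d_{ijk}\phi_i\phi_j\phi_k\right],\qquad s=2\sigma-D .
\label{action}
\end{equation}
The index $i$ runs over unordered pairs of $n$ replicas, with $n\to0$. The tensor
$d_{ijk}$ is $1$ if the three pairs form a triangle and $0$ otherwise.
Counterterms are local, so the kinetic term is not renormalized~\cite{fmn} and
$y_H=(D+s)/2$. We define
\begin{equation}
\eps=\frac{3s-D}{2}=Dx,\qquad h=\frac D2,\qquad \lambda=\frac D6 ,
\end{equation}
and expand in $\eps$ at fixed $D$.

Write $d_{ikl}d_{jkl}=T_2\delta_{ij}$, so that $T_2=2(n-2)$. The tensor of any
vertex graph is a number $T$ times $d_{ijk}$. Joining the three legs to one more
vertex gives the \emph{completed} graph, whose weight is $n(n-1)(n-2)T$. We need the
factors $T_3$, $T_5$, $T_c$ and $T_m$ for which the completed graph is,
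respectively, the tetrahedron, $K_{3,3}$, the cube, and the M\"obius ladder with
four rungs. They also enter the SR problem~\cite{green,yeo}, and can be found as
follows.

All four graphs are closed ladders with $k$ rungs. The cube is the untwisted ladder
with $k=4$, and the others are twisted ladders with $k=2,3,4$. Each rail carries a
pair of replicas, and a rung conserves the symmetric difference of the two pairs.
According as this difference has 0, 2 or 4 elements, the transfer matrix is the
adjacency matrix of the line graph of $K_n$, of the Cartesian product
$K_2\times K_{n-2}$, or of the octahedron. The twist exchanges the rails. Summing
over eigenvalues gives the weight
\begin{multline}
(2n-4)^k+(n-1)(n-4)^k+\tfrac12n(n-3)(-2)^k\\
+\binom n2\left\{(n-2)^k\pm\left[(n-4)^k+(n-3)(-2)^k\right]\right\}
+\binom n4\left[4^k+2(-2)^k\right],
\end{multline}
with the lower sign for a twisted ladder. Dividing by $n(n-1)(n-2)$ and letting
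$n\to0$, we get
\begin{equation}
T_2=-4,\quad T_3=-2,\quad T_5=-16,\quad T_c=-104,\quad T_m=0 .
\label{Ts}
\end{equation}

\section{Renormalization-Group Analysis}
\label{sec:rg}

We work at the critical point, with integrals defined by analytic continuation in
$\eps$, and use minimal subtraction. Let $u_0=Ng_0^2/[(4\pi)^h\Gamma(h)]$, where
$N=1+O(\eps)$ is fixed below, and put $u_0=\mu^{2\eps}uZ_g^2$ and
$r_0=\mu^srZ_r$. If the simple poles of $Z_g$ and $Z_r$ at $L$ loops are
$-b_Lu^L/(L\eps)$ and $-r_Lu^L/(L\eps)$, then
\begin{equation}
\mu\frac{du}{d\mu}=-2u\left[\eps+2B(u)\right],\qquad
B=\sum_Lb_Lu^L,\qquad R=\sum_Lr_Lu^L .
\end{equation}
The fixed point and the exponents follow from
\begin{equation}
B(u_*)=-\eps/2,\qquad 1/\nu=s+2R(u_*),\qquad \omega=-4u_*B'(u_*).
\label{fp}
\end{equation}

Counterterms do not depend on the external momenta, so in each graph we may give
zero momentum to whichever leg is convenient~\cite{vladimirov}. This causes no
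infrared divergence. At $\eps=0$, a set of vertices attached to the rest of the
graph by $k\ge2$ lines has degree at most $(1-k)D/3<0$ when sent to infinity.

A line $(k^2)^{-a}$ is proportional to $(y^2)^{-\alpha}$ in position space, with
index $\alpha=h-a$. The propagator has $a=\lambda+\eps/3$ and
$\alpha=2\lambda-\eps/3$. Define
\begin{equation}
A(z)=\Gamma(h-z)/\Gamma(z),\qquad A(z)A(h-z)=1 .
\end{equation}
With the measure $d^Dy/\pi^h$ we use the following standard
rules~\cite{dpp,kazakov,broadhurst}.
\begin{enumerate}
\item \emph{Chain.} Integrating a vertex with two lines $\alpha,\beta$ gives
$A(\alpha)A(\beta)A(D-\alpha-\beta)$ times a line of index $\alpha+\beta-h$.
\item \emph{Star--triangle.} Integrating a vertex with three lines satisfying
$\sum\alpha_i=D$ gives $\prod A(\alpha_i)$ times a triangle, whose side opposite to
the end of line $i$ has index $h-\alpha_i$.
\item \emph{Fourier transform.} Let an $L$-loop graph have degree
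$w=\sum_la_l-Lh$, and let $C$ be its position-space integral with the two
momentum-carrying vertices at unit distance. Its value at unit momentum, with a
factor $\Gamma(h)$ per loop, is
\begin{equation}
\Gamma(h)^L\,C\,A(h-w)\Big/\prod_lA(\alpha_l).
\label{fourier}
\end{equation}
\item \emph{Invariance.} Join those two vertices by a line of index $w$. The graph
is then scale invariant, and $C$ does not depend on which two vertices are held
fixed. Next join every vertex to a point at infinity, so that the indices at each
vertex sum to $D$. The graph is then conformally invariant, and any vertex can be
taken as the one at infinity.
\end{enumerate}

The integrals are meromorphic in the indices, with poles where the degree of a
divergent subgraph vanishes~\cite{speer}. Once these poles are multiplied out we can
use an elementary fact: \emph{a polynomial of degree at most $k$ that vanishes on
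$k+1$ distinct hyperplanes is zero}. A Taylor expansion through order $k$ is
therefore fixed by the values on $k+1$ hyperplanes through the expansion point.

We shall need the expansions
\begin{equation}
\Gamma(h)A(h-w)=\frac1w\,e^{mw+p_1w^2/2+\cdots},\qquad
A(2\lambda+z)=A_0\,e^{-qz+p_2z^2/2+\cdots},
\label{exp}
\end{equation}
where $A_0=\Gamma(\lambda)/\Gamma(2\lambda)$, $m=\psi(1)+\psi(h)$ and
$q=\psi(\lambda)+\psi(2\lambda)$. The constants that survive in the results are
\begin{gather}
c=m-q,\qquad p_1=\psi'(1)-\psi'(h),\qquad p_2=\psi'(\lambda)-\psi'(2\lambda),
\qquad \rho=\Gamma(h)A_0^3,\nonumber\\
S=\Gamma(h)A(4\lambda)/A_0^2,\qquad f=\psi(-\lambda)+\psi(4\lambda)-q ,
\label{consts}
\end{gather}
and two convergent integrals, $X$ and $W$, defined in Eqs.~\eqref{X} and \eqref{W}.

\section{Calculation Details}
\label{sec:details}

We first omit self-energy insertions. The completed graphs are then the
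3-edge-connected cubic graphs, of which there are 1, 2 and 4 with 4, 6 and 8
vertices. Removing a vertex in all inequivalent ways gives the following vertex
graphs.
\begin{itemize}
\item[1:] The triangle.
\item[2a:] A triangle with one vertex replaced by a triangle.
\item[2b:] Two internal vertices, each joined to the three external ones.
\item[3a,\,3b:] Graph 2a inserted at a vertex of a triangle. The external leg of
that vertex is attached to the inner triangle of 2a (3a), or to one of its other
two vertices (3b).
\item[3c:] A triangle with two vertices replaced by triangles.
\item[3d:] Graph 2b inserted at a vertex of a triangle.
\item[3e,\,3f:] A triangle inserted at an external (3e) or internal (3f) vertex
of 2b.
\item[3g,\,3h:] The cube (3g) and the M\"obius ladder (3h), each with a vertex
removed.
\end{itemize}
The same integrals renormalize $r$, when one external vertex is replaced by a mass
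insertion. In the completed graph this deletes an edge, and the replica factor
follows by contracting bubbles to $T_2$ and triangles to $T_3$.
Table~\ref{tab:graphs} lists the weights and the poles, which we now derive.

\begin{table}
\caption{Graphs without self-energy insertions. The weights include symmetry
factors and the sum over assignments of the legs. The last column is the pole part
after subtraction of subdivergences, which is minus the counterterm.}
\label{tab:graphs}
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{llll}
Graph & Vertex weight & Mass weight$/T_2$ & Pole part\\ \hline
1 & $T_3$ & $1$ & $\frac1\eps$\\
2a & $3T_3^2$ & $T_2+2T_3$ & $-\frac1{2\eps^2}+\frac c{2\eps}$\\
2b & $\frac12T_5$ & $\frac12T_3$ & $\frac\rho{2\eps}$\\
3a & $3T_3^3$ & $T_2^2+2T_3^2$ &
$\frac1{6\eps^3}-\frac c{2\eps^2}+\frac{3c^2+p_1+p_2}{6\eps}$\\
3b & $6T_3^3$ & $2T_2T_3+4T_3^2$ &
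$\frac1{6\eps^3}-\frac c{2\eps^2}+\frac{3c^2+p_1-3p_2}{6\eps}$\\
3c & $3T_3^3$ & $2T_2T_3+T_3^2$ &
$\frac1{3\eps^3}-\frac c{3\eps^2}+\frac{3c^2-3p_1-p_2}{18\eps}$\\
3d & $\frac32T_3T_5$ & $\frac12T_2T_3+T_5$ &
$-\frac\rho{3\eps^2}+\frac{\rho X}{3\eps}$\\
3e & $\frac32T_3T_5$ & $\frac12T_2T_3+T_3^2$ &
$-\frac\rho{6\eps^2}+\frac{\rho c}{3\eps}$\\
3f & $T_3T_5$ & $T_3^2$ & $-\frac\rho{6\eps^2}+\frac{\rho X}{3\eps}$\\
3g & $T_c$ & $T_3^2$ & $\frac{\rho^2}{3\eps}$\\
3h & $3T_m$ & $T_5+2T_3^2$ & $\frac W{3\eps}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Graphs built from triangles}

Consider a triangle of degree $w$ with one leg at zero momentum. If the opposite
line has momentum index $\lambda+z$, the chain rule gives
\begin{equation}
t(w)=\Gamma(h)A(h-w)\frac{A(2\lambda+w-z)}{A(2\lambda-z)}
=\frac1w\exp\left[cw+\tfrac12p_1w^2+p_2w\left(\tfrac12w-z\right)+\cdots\right].
\label{t}
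\end{equation}
The first-order term does not depend on $z$. We now set $z=\eps/3$ and choose
$N=\eps\,t(\eps)$, so that every loop is divided by $N$. With $t_k=t(k\eps)/N$,
\begin{equation}
t_1=\frac1\eps,\qquad
t_2=\frac{e^{c\eps+(\frac32p_1+\frac76p_2)\eps^2+\cdots}}{2\eps},\qquad
t_3=\frac{e^{2c\eps+(4p_1+\frac{10}3p_2)\eps^2+\cdots}}{3\eps}.
\end{equation}
When the zero-momentum leg is on the innermost triangle, graphs 2a and 3a equal
$t_1t_2$ and $t_1t_2t_3$.

For 3b and 3c we also need graph 2a with the zero-momentum leg \emph{outside} the
inner triangle. This is a kite with external points $P,Q$ and internal points
$y_1,y_2$. Its lines $Py_1$, $Py_2$, $y_2Q$, $y_1Q$, $y_1y_2$ have indices
$\alpha_1,\dots,\alpha_5$, with $\alpha_1\approx\lambda$ and the others close to
$2\lambda$. Put
\begin{equation}
v=D-\alpha_3-\alpha_4-\alpha_5,\qquad e=D-\alpha_2-\alpha_3-\alpha_5,\qquad
w=3h-\textstyle\sum\alpha_i .
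\end{equation}
The only nearby pole of $C$ is at $v=0$, with residue
$A(\alpha_3)A(\alpha_4)A(\alpha_5)/\Gamma(h)$. For $e=0$, the star--triangle rule at
$y_2$ followed by a chain gives
\begin{equation}
C=A(\alpha_2)A(\alpha_3)A(\alpha_5)A(h+\alpha_1-\alpha_3)A(h+\alpha_4-\alpha_2)
A(\alpha_2+\alpha_3-\alpha_1-\alpha_4).
\label{e0}
\end{equation}
For $w=0$ we may hold $y_1,y_2$ fixed, and two chains give
$C=A(\alpha_1)A(\alpha_2)A(h-v)A(\alpha_3)A(\alpha_4)A(\alpha_5+v)$.
The single expression
\begin{equation}
C\simeq A(h-v)A(\alpha_3)A(\alpha_4)A(\alpha_5)\,
\frac{A(\alpha_2)\,A(\alpha_5+v-w)}{A(\alpha_2-v)\,A(\alpha_5-w)}
\end{equation}
reproduces $vC$ on all three hyperplanes. It is therefore correct through second
relative order.

Now set $\alpha_2=\dots=\alpha_5=2\lambda-\eps/3$, so that $v=e=\eps$.
Equations~\eqref{fourier} and \eqref{exp} give the momentum-space value
\begin{equation}
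K(w)=t(\eps)\,t(w)\left[1-2p_2\eps w+\text{third order}\right].
\end{equation}
Its normalized form is $K_k=t_1t_k(1-2kp_2\eps^2+\cdots)$ for $w=k\eps$. Let
$z_2=1/(2\eps^2)-c/(2\eps)$ be the counterterm of 2a. The subtracted graphs are
\begin{align}
\text{2a}:&\quad t_1t_2-t_1/\eps, &
\text{3a}:&\quad t_1t_2t_3-t_1t_2/\eps+z_2t_1,\nonumber\\
\text{3b}:&\quad K_2t_3-t_1t_2/\eps+z_2t_1, &
\text{3c}:&\quad t_1K_3-(K_2+t_1t_2)/\eps+t_1/\eps^2 .
\end{align}
Expanding them gives the entries in Table~\ref{tab:graphs}.

\subsection{Graphs built from 2b}

With one leg at zero momentum, graph 2b is a kite with
$\alpha_1,\dots,\alpha_4\approx2\lambda$ and $\alpha_5\approx\lambda$. Call its value
$M(w)$. Holding $y_1,y_2$ fixed shows that its residue at $w=0$ is
\begin{equation}
\Gamma(h)\,A(D-\alpha_1-\alpha_2)\,A(D-\alpha_3-\alpha_4)\,A(h-\alpha_5).
\end{equation}
The three arguments are close to $2\lambda$ and sum to $D$, so the residue is $\rho$
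with no first-order correction. Hence, however the indices are shifted,
\begin{equation}
wM(w)=\rho\,(1+Xw+\text{second order}).
\label{M}
\end{equation}
To find $X$, take $\alpha_1=\dots=\alpha_4=2\lambda$. Rule 4 gives
$C=A_0^6\langle|y-y'|^{-2w}\rangle$. Here $y$ and $y'$ are independent points with
probability density proportional to $|y|^{-4\lambda}|y-\hat n|^{-4\lambda}$, and
$\hat n$ is a unit vector. Equation~\eqref{fourier} then gives
\begin{equation}
X=c-\Lambda,\qquad \Lambda=\langle\ln|y-y'|^2\rangle .
\label{X}
\end{equation}

Graphs 3d and 3e factorize into $t$ and $M$. Graph 3f does not. Call its value $V$,
and let $v$ be the degree of its triangle. Then $vwV$ is holomorphic, and on $v=0$
it equals $wM(w)$, since a triangle has residue 1.

On $w=0$ the external momenta drop out, and $wV$ is $\Gamma(h)^2$ times a
scale-invariant tetrahedral integral in momentum space. By the threefold symmetry,
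its first-order variation can be found with equal shifts on equivalent lines. The
three triangle lines then have momentum index $\kappa=\lambda+v/3$, and the other
three have $\kappa'=2\lambda-v/3$.

Write the momenta as differences of four dual points. A point $y_0$ is joined to
$y_1,y_2,y_3$ with index $\kappa$, and these are joined to each other with index
$\kappa'$. The point at infinity, $y_\infty$, is joined to each of $y_1,y_2,y_3$
with index $D-\kappa-2\kappa'=\kappa$. By rule 4 we can send $y_3$ to infinity
instead, and hold $y_0$ and $y_\infty$ fixed. What remains is a kite with four
indices $\kappa$ and central index $\kappa'$. Read as a momentum integral, this is
graph 2b with degree $4\kappa+\kappa'-D=v$. So $wV=M(v)$ on $w=0$, and the two
hyperplanes give
\begin{equation}
vwV=\rho\,[1+X(v+w)+\text{second order}].
\end{equation}

After normalization, $M_k=\rho[1+(kX-2c)\eps]/(k\eps)$ and
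$V=\rho[1+(4X-3c)\eps]/(3\eps^2)$ to the order needed. The entries for 3d, 3e and
3f are the pole parts of
\begin{equation}
M_2t_3-\rho t_1/(2\eps),\qquad t_1M_3-M_2/\eps,\qquad V-M_2/\eps .
\end{equation}

\subsection{The cube and the M\"obius ladder}

These graphs have no subdivergences. By Eq.~\eqref{fourier} each has the pole
$\Gamma(h)^2CA_0^{-9}/(3\eps)$, where $C$ is the conformal integral of the completed
graph with all indices $2\lambda$.

For the cube, apply the star--triangle rule at four mutually non-adjacent vertices.
This gives $A_0^{12}$ times a tetrahedron with indices $2\lambda$, whose value is
$A_0^3$. The pole is $\rho^2/(3\eps)$.

Label the M\"obius ladder by $\mathbb Z_8$, with edges $(i,i+1)$ and $(i,i+4)$.
Applying the rule at $0$, $2$ and $5$ gives $A_0^9$ times a complete graph on five
points. The pole is $W/(3\eps)$, with
\begin{equation}
W=\Gamma(h)^2\int\frac{d^Dy\,d^Dy'}{\pi^D}
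\prod_{i\in\mathbb Z_5}|y_i-y_{i+1}|^{-4\lambda}\,|y_i-y_{i+2}|^{-2\lambda}.
\label{W}
\end{equation}
Three of the five points are fixed at $0$, $\hat n$ and $\infty$, and the other two
are $y$ and $y'$.

\subsection{Self-energy insertions}

Relative to $k^s$, the one-loop self-energy integral is
$\Gamma(h)A(a)^2A(D-2a)=S(1+\frac23f\eps+\cdots)$. It has no pole for $D<6$.

At two loops we need the kite with all five indices close to $2\lambda$. It has
poles at $v=0$ and at $v'=D-\alpha_1-\alpha_2-\alpha_5=0$. Both residues equal
$A_0^3/\Gamma(h)$ up to second-order terms, again because the arguments sum to $D$.
On $e=0$, Eq.~\eqref{e0} gives
$C=A(\alpha_2)A(\alpha_3)A(\alpha_5)A(h-v)A(h-v')A(v+v')$. On all three hyperplanes,
and hence everywhere,
\begin{equation}
vv'C=\frac{A_0^3}{\Gamma(h)}(v+v')+\text{third order}.
\end{equation}
By Eq.~\eqref{fourier} this kite equals $(2S/\eps)(1+\frac53f\eps+\cdots)$.

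Put $\theta=T_2S/2$. The nested and the repeated one-loop insertions contribute
$2\theta^2$ and $\theta^2$ at second order. The propagator is therefore multiplied by
\begin{equation}
1+\theta\left[1+\left(\tfrac23f-c\right)\eps\right]u_0k^{-2\eps}
+\left[3\theta^2+2\theta T_3\left(\tfrac1\eps+\tfrac53f-2c\right)\right]
u_0^2k^{-4\eps}+\cdots .
\end{equation}

We insert this in graphs 1, 2a and 2b. Let $w_1,w_2,w_3$ be their weights, for
either the vertex or the mass. In both cases $w_2=w_1(w_1+2T_3)$. Before
normalization, and to the accuracy needed, the three graphs equal $(1+cw)/w$,
$[1+c(v+w)]/(vw)$ and $\rho/w$. In 2a, an insertion on one of the three inner lines
gives $v=2\eps$, and one on the three outer lines leaves $v=\eps$. The terms with
insertions add up to
\begin{multline}
u_0^2\,\frac{3\theta w_1}{2\eps}\left(1+\tfrac23f\eps\right)
+u_0^3\left\{w_1\left[\frac{4\theta^2}\eps
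+\theta T_3\left(\frac2{\eps^2}+\frac{10f}{3\eps}\right)\right]\right.\\
\left.+\,\theta w_2\left(\frac3{2\eps^2}+\frac{f+2c}\eps\right)
+\frac{2\theta\rho w_3}\eps\right\}.
\end{multline}
The one-loop counterterms multiply the first term by $1-(w_1+4T_3)u/\eps$. The other
counterterms add only higher poles at order $u^3$. So the insertions add to $B$ or
$R$ the amount
\begin{equation}
3\theta w_1u^2+\left[w_1(12\theta^2+4f\theta T_3)+6\theta(cw_2+\rho w_3)\right]u^3 .
\end{equation}
Without insertions, $B$ or $R$ begins $w_1u+(cw_2+\rho w_3)u^2$. Thus the whole
effect of the insertions, in both functions, is to replace $u$ by
\begin{equation}
\tilde u=u+3\theta u^2+(12\theta^2+4f\theta T_3)u^3 .
\label{utilde}
\end{equation}

\subsection{The integrals $X$ and $W$ in one dimension}

For $D=1$ the measure in Eq.~\eqref{X} is $|y(y-1)|^{-2/3}dy$. Let
$\varpi=e^{2\pi i/3}$. Inverting $z\propto\int[y(y-1)]^{-2/3}dy$ gives an elliptic
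function $y(z)$ of degree 3 on the torus $\mathbb C/\mathbb Z[\varpi]$, invariant
under $z\to\varpi z$. It takes the values $\infty,0,1$ at the three fixed points
$0,\pm z_0$, where $|z_0|=1/\sqrt3$. The real axis lifts to the closed geodesic
through these points, of length $\sqrt3$, and the measure becomes uniform on it.

Let $G(z)\sim\ln|z|$ be the Green function of the torus with zero mean. Comparing
singularities, and fixing the constant at $z=-z'=z_0$, we get
\begin{equation}
\ln|y(z)-y(z')|=\sum_{k=0}^2G(z-\varpi^kz')-3G(z)-3G(z')+3G(z_0).
\end{equation}
The identity $G(i\sqrt3z)=G(z)+G(z-z_0)+G(z+z_0)$ gives $G(z_0)=\frac14\ln3$ as
$z\to0$.

The terms $k=1,2$ average to zero, because their arguments are uniform on the torus.
The average of $G$ along a line parallel to the geodesic, at distance $\xi$, solves
a one-dimensional Poisson equation with period $1/2$. It equals
$-\frac{\pi}{2\sqrt3}[(2\xi)^2-2\xi+\frac16]$, which is $-\pi/(12\sqrt3)$ on the
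geodesic itself. This value enters with coefficient $1-6=-5$, so
\begin{equation}
\Lambda=\frac{5\pi}{6\sqrt3}+\frac32\ln3 .
\label{Lam1}
\end{equation}

The integral $W$ splits into twelve cells, one for each cyclic order of five points
on the projective line, up to reversal. Let $J_k$ be the integral over a cell in
which $k$ neighboring pairs are of the form $(y_i,y_{i+1})$. Then
$W=J_5+J_0+5J_3+5J_2$.

The integral over $y_1$ along a contour just above the real axis vanishes. This is
the monodromy argument familiar from string amplitudes~\cite{plahte}. Taking the
other points in the orders $(2,3,4,5)$ and $(3,5,2,4)$ gives
\begin{equation}
J_5+2\cos(2\pi/3)J_3-J_2=0,\qquad J_0+2\cos(\pi/3)J_2-J_3=0 .
\end{equation}
Hence $W=7J_3+5J_2$. Placing $(y_1,y_3,y_4,y_5,y_2)$ at $(0,tt',t',1,\infty)$ turns
$J_3$ into an Euler integral. The same holds for $J_2$, with the exponents $1/3$ and
$2/3$ exchanged. We obtain
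\begin{equation}
W=\frac{4\pi^2}3\left[7\,{}_3F_2\!\left(\tfrac13,\tfrac23,\tfrac23;1,1;1\right)
+5\,{}_3F_2\!\left(\tfrac13,\tfrac13,\tfrac23;1,1;1\right)\right].
\label{W1}
\end{equation}

These series converge slowly. A fast form follows from the cubic theta functions of
Ref.~\onlinecite{borwein}. They satisfy $\mathsf a^3=\mathsf b^3+\mathsf c^3$ and
$\mathsf a={}_2F_1(\frac13,\frac23;1;t)$, where $t=\mathsf c^3/\mathsf a^3$ and
$\mathsf q\,dt/d\mathsf q=\mathsf a^2t(1-t)$. With $\gamma=2\pi/\sqrt3$, the
integrals $J_2$ and $J_3$ become $\gamma\int_0^1d\mathsf q/\mathsf q$ of,
respectively,
\begin{align}
\mathsf b^2\mathsf c&=\sum_lU_l\mathsf q^l
=3\mathsf q^{1/3}\prod_{k\ge1}(1-\mathsf q^k)^5(1-\mathsf q^{3k}),\nonumber\\
\mathsf b\mathsf c^2&=\sum_lU'_l\mathsf q^l
=9\mathsf q^{2/3}\prod_{k\ge1}(1-\mathsf q^k)(1-\mathsf q^{3k})^5 .
\end{align}
Put $\mathsf q=e^{-\gamma\xi}$, split the integrals at $\xi=1$, and use
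$\mathsf b(1/\xi)=\xi\,\mathsf c(\xi)$. The result is
\begin{equation}
W=\sum_le^{-\gamma l}\left[\frac{12\gamma(U_l+U'_l)}{l}
+\frac{7U_l+5U'_l}{l^2}\right]=229.7905 .
\end{equation}
Since $e^{-\gamma}<0.027$, five terms of each series give these digits.

\section{Results}
\label{sec:results}

\subsection{Long-range model in $D$ dimensions}

Define $\tau=T_2/T_3$, $\tau_5=T_5/T_3^2$, $\tau_c=T_c/T_3^3$, $\tau_m=T_m/T_3^3$ and
$U=T_3\tilde u$. Summing Table~\ref{tab:graphs} gives $B=U+B_2U^2+B_3U^3$ and
$R=\tau(U+R_2U^2+R_3U^3)$, where
\begin{align}
B_2&=3c+\tfrac12\tau_5\rho,\qquad R_2=(\tau+2)c+\tfrac12\rho,\nonumber\\
B_3&=15c^2+3p_1-8p_2+\tfrac12\tau_5\rho(5X+3c)+\tau_c\rho^2+3\tau_mW,\nonumber\\
R_3&=\tfrac12\tau^2(3c^2+p_1+p_2)
+\tau\left[4c^2-\tfrac{10}3p_2+\tfrac12\rho(X+c)\right]+\tau_5(\rho X+W)\nonumber\\
&\quad+\tfrac{19}2c^2+\tfrac52p_1-\tfrac{31}6p_2+\rho(X+c)+\rho^2+2W .
\label{BR}
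\end{align}
The change of variable \eqref{utilde} leaves $\nu$ unaffected. It multiplies $\omega$
by $d\ln\tilde u/d\ln u=1+3\vartheta U+(6\vartheta^2+8f\vartheta)U^2$, where
$\vartheta=\tau S/2$. Solving Eq.~\eqref{fp}, we find
\begin{align}
1/\nu&=s-\tau\eps+\tfrac12\tau N_2\eps^2-\tfrac14\tau N_3\eps^3+O(\eps^4),
\label{nugen}\\
\omega&=2\eps-(B_2+3\vartheta)\eps^2
+(B_3-B_2^2+3\vartheta^2+4f\vartheta)\eps^3+O(\eps^4),
\label{omgen}
\end{align}
with $N_2=R_2-B_2$ and $N_3=R_3-B_3-2B_2N_2$. These formulas hold for any LR cubic
theory with one quadratic and one cubic invariant and $T_3\ne0$, which includes
percolation.

For the Ising spin glass, Eq.~\eqref{Ts} gives $\tau=2$, $\tau_5=-4$, $\tau_c=13$ and
$\tau_m=0$. Then $\vartheta=S$ and
\begin{align}
B_2&=3c-2\rho, &
B_3&=15c^2+3p_1-8p_2-6\rho c-10\rho X+13\rho^2,\nonumber\\
N_2&=c+\tfrac52\rho, &
N_3&=\tfrac52c^2+\tfrac32p_1-\tfrac{11}6p_2-3\rho c+8\rho X-2\rho^2-2W .
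\label{sg}
\end{align}
In terms of $x$,
\begin{equation}
\frac1{D\nu}=\frac13-\frac43x+DN_2\,x^2-\frac12D^2N_3\,x^3+O(x^4).
\label{nux}
\end{equation}

\subsection{Short-range model and a check}

The three-loop SR functions for a general cubic tensor were obtained by de Alcantara
Bonfim, Kirkham and McKane~\cite{bonfim}. They were applied to spin glasses by
Green~\cite{green}, with third-order corrections by Yeo, Moore and
Aspelmeier~\cite{yeo}. We take them from Eqs.~(3.1), (3.2) and (3.4) of
Gracey~\cite{gracey}, where $T_{71}=T_c$ and $T_{72}=T_m$. Inserting
Eq.~\eqref{Ts}, and writing $\delta=6-d$ and $Y=-g_*^2$, we have to third order
\begin{align}
\delta&=2Y+\tfrac{134}9Y^2+\left(\tfrac{9931}{162}+144\zeta_3\right)Y^3, &
\omega\SR&=Y\,d\delta/dY,\nonumber\\
\eta\SR&=-\tfrac23Y+\tfrac2{27}Y^2
+\left(\tfrac{4561}{486}-\tfrac{16}3\zeta_3\right)Y^3, &
1/\nu\SR-2+\eta\SR&=-4Y+\tfrac{22}3Y^2+\tfrac{878}{27}Y^3 .
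\end{align}
Equation~\eqref{xdef} reads $x=(\delta-3\eta\SR)/(2d)$, and inverting it gives
\begin{equation}
\delta=6x+62x^2+\left(1728\zeta_3-\tfrac{1459}3\right)x^3+O(x^4).
\end{equation}
Substitution yields Eqs.~\eqref{nuSR} and \eqref{omSR}.

These series provide a check of our calculation. In the \emph{same} dimension,
$D=d$, the LR exponent $\nu$ should join the SR one at $s=2-\eta\SR$~\cite{sak}. We
use this only as a relation between formal series. The coefficients in
Eq.~\eqref{nux} are regular at $D=6$, so that equation should reproduce
Eq.~\eqref{nuSR} when $D=6-\delta$.

At $D=6$ we have $c=\frac12$, $\rho=2$, $p_1=\frac54$, $p_2=1$ and
$dN_2/dD=-\frac{37}{24}$. The two integrals can be done with Gegenbauer
polynomials~\cite{ckt}. Let $\ell=\ln(|y|/|y'|)$, and let $\chi$ be the angle between
$y$ and $y'$. In the measure of Eq.~\eqref{X},
\begin{equation}
\Big\langle\sum_{j\ge2}g_j(\ell)\,C^{(2)}_{j-2}(\cos\chi)\Big\rangle
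=\sum_{j\ge2}\frac{2(j^2-1)}{3j}\int_{-\infty}^\infty d\ell
\left(|\ell|+\frac1j\right)e^{-j|\ell|}g_j(\ell).
\end{equation}
The quantities $\Lambda$ and $W/4$ are the averages of $\ln(2\cosh\ell-2\cos\chi)$
and $\cosh\ell/(2\cosh\ell-2\cos\chi)$. For these, respectively,
\begin{align}
g_j&=-\frac{e^{-(j-2)|\ell|}}{(j-1)(j-2)}+\frac{2e^{-j|\ell|}}{j^2-1}
-\frac{e^{-(j+2)|\ell|}}{(j+1)(j+2)},\nonumber\\
g_j&=\cosh\ell\left[\frac{e^{-(j-1)|\ell|}}{j-1}
-\frac{e^{-(j+1)|\ell|}}{j+1}\right],
\end{align}
where for $j=2$ the first term of the first line is replaced by $|\ell|$. Summing by
partial fractions gives $\Lambda=2\zeta_3-\frac53$ and $W=4\zeta_3-\frac43$, and
therefore $N_3=27-40\zeta_3$.

Since $DN_2=33+\frac{15}4\delta+\cdots$, Eq.~\eqref{nux} has second-order
coefficient $33$ and third-order coefficient
\begin{equation}
\tfrac{45}2-18(27-40\zeta_3)=720\zeta_3-\tfrac{927}2 .
\end{equation}
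Both agree exactly with Eq.~\eqref{nuSR}.

Percolation gives a second check, with $(T_2,T_3,T_5,T_c,T_m)=(-1,-2,5,-11,-12)$.
The same procedure gives $0.08051$ for the $\delta^3$ coefficient of
$1/\nu-2+\eta$, which is the known value~\cite{bonfim}. Neither check tests the
self-energy terms in $\omega$.

\subsection{One-dimensional long-range model}

For $D=1$ we have $\eps=x=3\sigma-2$. Equations~\eqref{consts}, \eqref{X} and
\eqref{Lam1} give
\begin{align}
c&=\frac{2\pi}{\sqrt3}+3\ln3=6.923436, &
\rho&=\frac{3\Gamma(1/3)^2}{\Gamma(2/3)}=15.899749,\nonumber\\
p_1&=-\frac{\pi^2}3=-3.289868, &
p_2&=4\psi'(1/3)-\frac{4\pi^2}3=27.222916,\nonumber\\
S&=-\frac{6\sqrt3\pi}\rho=-2.053390, &
f&=6+\frac{4\pi}{\sqrt3}=13.255197,\nonumber\\
X&=\frac{7\pi}{6\sqrt3}+\frac32\ln3=3.764018, &
W&=229.7905,
\end{align}
where $W$ is given by Eq.~\eqref{W1}. From Eq.~\eqref{sg},
\begin{equation}
N_2=46.6728,\quad N_3=-751.661,\quad B_2=-11.0292,\quad B_3=2518.83 .
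\end{equation}
Inserting these in Eqs.~\eqref{nugen} and \eqref{omgen} gives the results announced
in Eqs.~\eqref{nuLR} and \eqref{omLR}.

\subsection{Comparison of the two models}

Suppose that $\sigma$ is fixed by the magnetic exponent, as in
Ref.~\onlinecite{banos}. Then
\begin{equation}
\frac1{\nu\LR}-\frac1{d\,\nu\SR}=13.673\,x^2-26.15\,x^3+O(x^4),\qquad
\lim_{d\to6^-}\frac{d\,\omega\LR}{\omega\SR}=2 .
\end{equation}
The factor of two has a simple origin. At one loop $\omega\SR=\delta$, whereas
$d\,\omega\LR=2dx=\delta-3\eta\SR$. In a ferromagnet $\eta\SR$ is of second order,
so the two agree. In the spin glass $\eta\SR\simeq-\delta/3$, so they do not.

No other choice of $\sigma$ repairs the correspondence. Solving Eq.~\eqref{corr}
separately for the magnetic, thermal and correction exponents gives
\begin{align}
\sigma_H&=\tfrac23+\tfrac1{18}\delta-\tfrac{31}{324}\delta^2+O(\delta^3),\nonumber\\
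\sigma_T&=\sigma_H+0.095\,\delta^2+O(\delta^3),\nonumber\\
\sigma_\omega&=\tfrac23+\tfrac1{36}\delta+O(\delta^2).
\end{align}
For small $\delta>0$ these three values are distinct.

Nor does it help to put the LR model in another dimension. We can write
\begin{equation}
Dc=7+6\lambda\int_0^\lambda\!dt\int_0^{2\lambda}\!dt'\,\psi''(1+t+t'),\qquad
D\rho=16\,\frac{\Gamma(1+3\lambda)\Gamma(1+\lambda)^3}{\Gamma(1+2\lambda)^3}.
\end{equation}
The first expression decreases strictly with $\lambda$ because $\psi''<0$. The second
has logarithmic derivative $3[\psi(1+3\lambda)+\psi(1+\lambda)-2\psi(1+2\lambda)]$,
which is negative because $\psi$ is concave.

So the coefficient $DN_2$ in Eq.~\eqref{nux} falls strictly from $47$ to $33$ as $D$
goes from $0$ to $6$. Near the mean-field boundary, no LR spin glass in a fixed
dimension $D<6$ matches the SR model in both $y_H/D$ and $1/(D\nu)$. For the same
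reason, no two LR spin glasses in different dimensions match each other.

\section{Conclusions}
\label{sec:concl}

\begin{table}
\caption{Coefficients of the exponents in powers of $x$, for LR and SR spin glasses
whose magnetic exponents satisfy Eq.~\eqref{corr}. If that equation were exact, the
two rows in each pair would be equal. The SR rows are derived from
Refs.~\onlinecite{bonfim,gracey}.}
\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $1$ & $x$ & $x^2$ & $x^3$\\ \hline
$1/\nu\LR$ & $1/3$ & $-4/3$ & $46.673$ & $375.83$\\
$1/(d\nu\SR)$ & $1/3$ & $-4/3$ & $33$ & $401.98$\\ \hline
$\omega\LR$ & $0$ & $2$ & $17.189$ & $2301.0$\\
$\omega\SR/d$ & $0$ & $1$ & $33.667$ & $1882.7$
\end{tabular}
\end{ruledtabular}
\end{table}

We have obtained $\nu$ and $\omega$ for the LR spin glass to three loops, and
Table~\ref{tab:summary} compares them with the SR values. The correspondence
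\eqref{corr} is not an identity. It fails at first order for the correction exponent
and at second order for the thermal exponent, so it can only be an approximation.

The expansion does not tell us how large the violation is for $d=3$ or $4$. The proxy
for $d=4$ is $\sigma=0.790$, or $x=0.37$, and there the terms of both series grow
rapidly. We therefore make no numerical prediction for these dimensions, and our
results do not conflict with the agreement found in Ref.~\onlinecite{banos}.

They do suggest looking again at $\omega$. At $\sigma=0.790$, Ba\~nos et al.\ adopted
$\omega=0.277(8)$ from temperature derivatives, close to the matching value
$0.26(3)$. Their dimensionless quantities, however, allowed any value from $0.25$ to
$0.55$. Since the matching of $\omega$ already fails at first order, it is safer to
measure this exponent in the chain than to fix it from the SR model.

\end{document}
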